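\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{\bf Fourier splitting and the Gaussian profile for
semilinear waves with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wakasugi's theorem that small solutions of a semilinear
wave equation with effective time-dependent damping and lower order terms are global
and approach a scaled Gaussian. The proof rests on one weighted energy identity and
one inequality for an ordinary differential equation, both valid in every dimension.
It gives the same convergence rate and admits every weight exponent $m>n/2$ for the data.
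\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}+b(t)u_t=\Delta u+c(t)\cdot\nabla u+d(t)u+N(u,\nabla u,u_t),& t>0,\ x\in\R^n,\\
u(0,x)=\varepsilon u_0(x),\quad u_t(0,x)=\varepsilon u_1(x),& x\in\R^n,
\end{cases}
\end{equation}
for a real-valued function $u$, with smooth coefficients and small $\varepsilon>0$.
The damping satisfies $b(t)\sim(1+t)^{-\beta}$ with $-1\le\beta<1$.
Wakasugi \cite{Wa17} proved that, if the last three terms of the equation are
sufficiently weak, the solution is global and behaves like a multiple of the heat
kernel at time $B(t)=\int_0^t dr/b(r)$. Our aim is a simpler proof of this theorem.

For constant damping, the decay theory goes back to Matsumura \cite{Ma76}.
Todorova and Yordanov \cite{ToYo01} used weighted energies to obtain global solutions
for powers $p>1+2/n$, and Hayashi, Kaikina and Naumkin \cite{HKN04} found the Gaussian
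profile from the explicit fundamental solution. For time-dependent damping, the linear
problem was analyzed by Yamazaki \cite{Ya06} and Wirth \cite{Wi07}.
Semilinear global existence was proved by Lin, Nishihara and Zhai \cite{LNZ12} and by
D'Abbicco, Lucente and Reissig \cite{DLR13}.

The proof in \cite{Wa17} extends the method of scaling variables of Gallay and Raugel
\cite{GaRa98}. It passes to a first order system, projects onto functions of mean zero,
and derives a further system for their primitives ($n=1$) or, following Coulaud
\cite{Co14}, their fractional integrals ($n\ge2$). Each case needs its own Hardy
inequality and three energy identities, which are then combined with two identities
for the mass. The method has since been applied to lifespan estimates
\cite{FIW,ISW} and to beam equations \cite{HWY}.

In another direction, Sobajima \cite{So18} and Wakasugi \cite{Wa24} proved global
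existence for constant damping with polynomial weights in the original variables.
Sobajima \cite{So23,So25} also developed energy methods, for semilinear problems and
for profiles of abstract equations, that allow non-differentiable $b(t)$.
(We have not seen the full texts of these two papers; their method is described in
\cite{FuSo}.) We know of no proof of the full theorem of \cite{Wa17} other than
the original one.

Our argument is as follows. Put $\tau=B(t)+1$. On an interval $[0,T]$ we subtract from
$u$ a \emph{constant} multiple of the Gaussian, namely the one whose mass is that of
$u(T)$. One weighted energy identity controls the difference $v$, up to a term
containing its unweighted $L^2$ norm. The high frequency part of this term is absorbed
by the dissipation. If a frequency satisfies $\tau|\xi|^2\le R$ at some time, it does
so at all earlier times, and $\int_0^t|\xi|^2\,dr/b\le R$. For these frequencies the
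Laplacian can be treated as an error term, at the cost of a constant in Gronwall's
inequality. What remains is the equation $y''+by'=f$, which also governs the mass.
We obtain a single linear a priori estimate, and it gives both global existence and
the profile. No primitives, fractional integrals, Hardy inequalities or previously
known decay estimates are used.

Several ingredients are borrowed. The splitting of frequencies is Schonbek's
\cite{Sc85}. Our weight is that of \cite{Wa24}, with $1+t$ replaced by $\tau$ and
multiplied by a power of $\tau$. The scaled norms, the subtraction of a Gaussian and
the form of the energy density are adapted from \cite{GaRa98,Wa17}, and the counting of
powers in Section~\ref{sec:pert} is that of \cite{Wa17}. For $\sigma=0$, the kernel
bound \eqref{kernel} is the known bound for the auxiliary function of \cite{LNZ12}.
All estimates that we need from these ingredients are proved below.

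Section~2 contains the hypotheses and the theorem. Section~3 gives the proof, apart
from a short estimate of the perturbation terms, which is left to Section~\ref{sec:pert}.

We use the following notation. Positive constants are denoted by $C$, and $f\sim g$
means $C^{-1}g\le f\le Cg$. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$; integrals in $x$ are over $\R^n$.
The weighted Sobolev space $H^{k,m}$ has the norm
\[
\|f\|_{H^{k,m}}=\Big(\sum_{|j|\le k}\|\langle x\rangle^m\partial_x^jf\|_{L^2}^2\Big)^{1/2},
\]
and we write $X=H^{1,m}\times H^{0,m}$.

\section{Main result}

We work under the following hypotheses.

\medskip
\noindent{\bf Assumptions}
\begin{itemize}
\item[(i)] $(u_0,u_1)\in X$ for some $m>n/2$.

\item[(ii)] For some $\beta\in[-1,1)$,
\[
b(t)\sim(1+t)^{-\beta},\qquad |b'(t)|\le C(1+t)^{-1}b(t).
\]

\item[(iii)] For some $\gamma>(1+\beta)/2$ and $\nu>1+\beta$,
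\[
|c(t)|\le C(1+t)^{-\gamma},\qquad |d(t)|\le C(1+t)^{-\nu}.
\]

\item[(iv)-(1)] If $n=1$, then $N=\sum_{i=1}^kN_i(u,u_x,u_t)$ with $k\ge0$, where
\begin{gather*}
|N_i(z)|\le C|z_1|^{p_{i1}}|z_2|^{p_{i2}}|z_3|^{p_{i3}},\qquad p_{i1}>1,\qquad
(p_{i2},p_{i3})\in\{(0,0),(1,0),(0,1)\},\\
\ell_i:=\frac12\Big(p_{i1}+2p_{i2}+\Big(3-\frac{2\beta}{1+\beta}\Big)p_{i3}-3\Big)>0.
\end{gather*}
For $\beta=-1$, the term containing $p_{i3}$ is read as $0$ if $p_{i3}=0$ and as
$+\infty$ if $p_{i3}=1$. In addition, for every $R>0$ and $|z_1|,|w_1|\le R$,
\[
|N_i(z)-N_i(w)|\le C(R)\Big[|z_1-w_1|\Big(1+\sum_{j=2,3}(|z_j|+|w_j|)\Big)
+\sum_{j=2,3}|z_j-w_j|\Big].
\]

\item[(iv)-(2)] If $n\ge2$, then $N=N(u)$ and
\[
|N(u)|\le C|u|^p,\qquad |N(u)-N(v)|\le C|u-v|(|u|+|v|)^{p-1},
\]
where $1+2/n<p<\infty$, and $p\le n/(n-2)$ if $n\ge3$.
\end{itemize}

Define
\[
B(t)=\int_0^t\frac{dr}{b(r)},\qquad
\mathcal G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)},
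\]
and
\[
\lambda_0=\min\Big\{\frac{1-\beta}{1+\beta},\ \frac{\gamma}{1+\beta}-\frac12,\
\frac{\nu}{1+\beta}-1\Big\},\qquad
\lambda_1=\begin{cases}\min_i\ell_i,&n=1,\\ \frac n2(p-1)-1,&n\ge2.\end{cases}
\]
Here $\lambda_0=+\infty$ if $\beta=-1$, and an empty minimum is $+\infty$. Finally, let
\[
\Lambda=\min\Big\{\frac12,\ \frac m2-\frac n4,\ \lambda_0,\ \lambda_1\Big\}>0.
\]

\begin{theorem}\label{thm}
Assume {\rm(i)--(iv)}. There is $\varepsilon_0>0$ such that, for
$0<\varepsilon\le\varepsilon_0$, the problem \eqref{dw} has a unique solution
\[
u\in C([0,\infty);H^{1,m})\cap C^1([0,\infty);H^{0,m}).
\]
The limit $\alpha^*=\lim_{t\to\infty}\int u(t,x)\,dx$ exists, and for every $\eta>0$,
with $\lambda=\Lambda-\eta$,
\begin{equation}\label{asym}
\|u(t)-\alpha^*\mathcal G(B(t))\|_{L^2}
\le C(\eta)\,\varepsilon\,(B(t)+1)^{-n/4-\lambda}\|(u_0,u_1)\|_X\qquad(t\ge1).
\end{equation}
\end{theorem}

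\begin{remark}
This contains the main theorem of \cite{Wa17}, which has the same rate and assumes
in addition that $m=1$ if $n=1$, and that $m>n/2+1$ and $N\in C^1$ if $n\ge2$.
For constant damping, weights of any order above $n/2$ already appear in \cite{HKN04}.
\end{remark}

\section{Proof of the main theorem}

\subsection{Scaled norms}

We write
\[
L=\partial_t^2+b\partial_t-\Delta,\qquad \tau=B(t)+1,\qquad
D=b\tau\,\partial_t,\qquad d\mu=\frac{dt}{b\tau}.
\]
Thus $D$ and $d\mu$ are differentiation and integration with respect to $\log\tau$.
By (ii), $\tau$ increases to infinity. We have $D\tau=\tau$ and
$\int_t^\infty\tau^{-q}\,d\mu=\tau(t)^{-q}/q$ for $q>0$.
At time $t$ we use the norms
\begin{gather*}
\|f\|_{0,t}=\tau^{n/4}\|\langle x/\sqrt\tau\rangle^mf\|_{L^2},\qquad
\|f\|_{1,t}^2=\|f\|_{0,t}^2+\tau\|\nabla f\|_{0,t}^2,\\
[u]_t^2=\|u(t)\|_{1,t}^2+\|Du(t)\|_{0,t}^2.
\end{gather*}
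Note that $\|f\|_{k,t}$ is the $H^{k,m}$ norm of $\tau^{n/2}f(\sqrt\tau\,\cdot)$, and
that $[u]_t\sim\|(u,u_t)(t)\|_X$ on bounded time intervals.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:coef}
Let $\kappa=1/(b^2\tau)$ and $\omega=\kappa+|b'|/b^2$. Then
\begin{equation}\label{coef}
\omega+\sqrt\tau\,|c|+\tau|d|\le C\tau^{-\Lambda}.
\end{equation}
The Gaussian $\Gamma(t,x)=\mathcal G(\tau(t),x)$ has mass one and satisfies
\begin{equation}\label{gamma}
[\Gamma]_t\le C,\qquad \|\tau L\Gamma\|_{0,t}\le C\tau^{-\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
If $\beta>-1$, then $\tau\sim(1+t)^{1+\beta}$ and $\omega\le C(1+t)^{\beta-1}$, so the
left side of \eqref{coef} is at most $C\tau^{-\lambda_0}$. If $\beta=-1$, then
$\tau\sim\log(2+t)$, while $\omega,c,d$ decay like negative powers of $1+t$.
This proves \eqref{coef}. Since $b\Gamma_t=\Delta\Gamma$,
\[
D\Gamma=\tau\Delta\Gamma,\qquad
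\tau L\Gamma=\tau\Gamma_{tt}=\kappa\,\tau^2\Delta^2\Gamma-\frac{b'}{b^2}\,\tau\Delta\Gamma.
\]
By scaling, $\|\tau^{|j|/2}\partial_x^j\Gamma\|_{0,t}$ is independent of $t$ for every
multi-index $j$. This gives \eqref{gamma}.
\end{proof}

\begin{lemma}\label{lem:four}
For $0<\sigma<\Lambda$ and $f\in H^{0,m}$,
\[
\|f\|_{L^1}\le C\|f\|_{0,t},\qquad
|\hat f(\xi)-\hat f(0)|\le C|\xi|^{2\sigma}\tau^\sigma\|f\|_{0,t}.
\]
\end{lemma}

\begin{proof}
For $0\le q<m-n/2$, the Schwarz inequality gives
$\int|x|^q|f|\,dx\le C\tau^{q/2}\|f\|_{0,t}$. Take $q=0$ and $q=2\sigma$, and use
$|e^{-ix\cdot\xi}-1|\le2(|x||\xi|)^{2\sigma}$, which holds because $2\sigma\le1$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $\sigma\ge0$. For every complex-valued $y\in C^2([0,T])$,
\[
\int_0^T\tau^\sigma|y'|\,dt\le C|y'(0)|+C\int_0^T\tau^{\sigma+1}|y''+by'|\,d\mu,
\]
with $C$ independent of $T$ and $y$.
\end{lemma}

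\begin{proof}
Put $P(t)=\exp(-\int_0^tb)$ and $f=y''+by'$. Then
$y'(t)=P(t)\big(y'(0)+\int_0^tf/P\,dr\big)$.
By Fubini's theorem and $\tau\,d\mu=dt/b$, it is enough to show that
\begin{equation}\label{kernel}
\int_r^\infty\tau^\sigma P\,dt\le C\,\frac{\tau(r)^\sigma P(r)}{b(r)}\qquad(r\ge0).
\end{equation}
Since $\omega\to0$, for large $t$ we have
\[
-\Big(\frac{\tau^\sigma P}{b}\Big)'
=\Big(1+\frac{b'}{b^2}-\sigma\kappa\Big)\tau^\sigma P\ge\frac12\tau^\sigma P.
\]
Integration gives \eqref{kernel} for large $r$. On the remaining compact interval, both
sides are continuous and positive.
\end{proof}

\subsection{Local solutions}

The free wave equation defines a $C_0$-group on $X$. Indeed, conjugation by
$\langle x\rangle^m$ changes $\Delta$ by a first order operator with bounded
coefficients, and hence changes the generator on $H^1\times L^2$ by a bounded operator.

The map $(u,w)\mapsto N(u,\nabla u,w)$ from $X$ to $H^{0,m}$ is Lipschitz on bounded
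sets. For $n=1$, this follows from (iv)-(1) and $H^1\subset L^\infty$. For $n\ge2$, it
follows from (iv)-(2), since H\"older's inequality and $H^1\subset L^{2p}$ give
\begin{equation}\label{sob}
\big\|f|g|^{p-1}\big\|_{H^{0,m}}
\le\|\langle x\rangle^mf\|_{L^{2p}}\|g\|_{L^{2p}}^{p-1}
\le C\|f\|_{H^{1,m}}\|g\|_{H^{1,m}}^{p-1}.
\end{equation}
We use the following standard theorem \cite[Chapter~6, Theorem~1.4]{Pa}. Suppose that
$\mathcal A$ generates a $C_0$-semigroup, and that $\mathcal N(t,U)$ is continuous in $t$
and Lipschitz in $U$ on bounded sets, uniformly for bounded $t$. Then the initial value
problem for $U'=\mathcal AU+\mathcal N(t,U)$ has a unique maximal mild solution, which
is unbounded if its lifespan is finite. By Duhamel's formula, mild solutions of
\eqref{dw} are the same as distributional solutions with $(u,u_t)$ continuous in $X$.
So \eqref{dw} has a unique such solution on a maximal interval $[0,T_{\max})$.

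Let $X_T$ be the set of real $u\in C([0,T];H^{1,m})\cap C^1([0,T];H^{0,m})$ with
$Lu\in C([0,T];H^{0,m})$. For $u\in X_T$ and any $t_1>0$, Duhamel's formula and
Gronwall's inequality give
\begin{equation}\label{loc}
\|(u,u_t)(t)\|_X\le C(t_1)\Big(\|(u,u_t)(0)\|_X+\int_0^t\|Lu\|_{H^{0,m}}\,dr\Big)
\qquad(t\le\min\{t_1,T\}).
\end{equation}
Also, $\hat u$, $\hat u_t$ and $\widehat{Lu}$ are continuous in $(t,\xi)$, because
$H^{0,m}\subset L^1$. Hence
\begin{equation}\label{ode}
\hat u_{tt}+b\hat u_t=\widehat{Lu}-|\xi|^2\hat u
\end{equation}
holds classically for each $\xi$.

\subsection{The a priori estimate and global existence}

The terms $c$, $d$ and $N$ enter the rest of the proof only through the next lemma,
which is proved in Section~\ref{sec:pert}.

\begin{lemma}\label{lem:pert}
There is $A>0$ such that every solution of \eqref{dw} satisfies
\begin{equation}\label{ineq}
\|\tau Lu\|_{0,t}\le A\tau^{-\Lambda}[u]_t
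\end{equation}
at each time $t$ at which $\|u(t)\|_{1,t}\le1$.
\end{lemma}

Our a priori estimate concerns this differential inequality and needs no smallness.
For $u\in X_T$ we write
\[
I=\|(u,u_t)(0)\|_X,\qquad \alpha(t)=\int u(t,x)\,dx.
\]
If \eqref{ineq} holds on $[0,T]$, then \eqref{loc} and Gronwall's inequality give
\begin{equation}\label{short}
[u]_t\le C(t_1)I\qquad(t\le\min\{t_1,T\}).
\end{equation}

\begin{proposition}\label{prop}
Let $0<\lambda<\Lambda$ and $A>0$. If $u\in X_T$ satisfies \eqref{ineq} on $[0,T]$, then
\begin{equation}\label{apriori}
|\alpha(T)|+\sup_{0\le t\le T}\tau^\lambda\|u(t)-\alpha(T)\Gamma(t)\|_{1,t}\le CI,
\end{equation}
with $C$ independent of $u$ and $T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}: global existence]
By \eqref{apriori} with $\lambda=\Lambda/2$ and \eqref{gamma}, there is $C_*\ge1$ such
that $\|u(T)\|_{1,T}\le C_*I$ whenever \eqref{ineq} holds on $[0,T]$. Choose
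$\varepsilon_0$ with $C_*\varepsilon_0\|(u_0,u_1)\|_X\le1/2$, and let
$\varepsilon\le\varepsilon_0$. The continuous function $\|u(t)\|_{1,t}$ is at most $1/2$
at $t=0$. If it reached $1$ for the first time at $T$, Lemma~\ref{lem:pert} would give
$\|u(T)\|_{1,T}\le1/2$, which is absurd. Thus \eqref{ineq} holds on $[0,T_{\max})$, and
\eqref{short} excludes $T_{\max}<\infty$.
\end{proof}

\subsection{Subtraction of the Gaussian}

We now start the proof of Proposition~\ref{prop}. All constants are independent of
$u$ and $T$. Put
\[
\theta=\frac{\Lambda-\lambda}{3},\qquad \sigma=\lambda+\theta=\Lambda-2\theta,\qquad
J=\Big(I^2+\int_0^T\tau^{-2\theta}[u]_t^2\,d\mu\Big)^{1/2}<\infty.
\]
We first prove \eqref{apriori} with $J$ in place of $I$, and then show that $J\le CI$.

Any function $h$ with $\|\tau h\|_{0,t}\le C\tau^{-\Lambda}([u]_t+J)$ satisfies
\begin{equation}\label{source}
\int_0^T\tau^{2\sigma+2\theta}\|\tau h\|_{0,t}^2\,d\mu\le CJ^2,\qquad
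\int_0^T\tau^\sigma\|\tau h\|_{0,t}\,d\mu\le CJ.
\end{equation}
The first bound follows from the definition of $J$ and
$\int_0^\infty\tau^{-2\theta}d\mu<\infty$; the second follows from the first by the
Schwarz inequality. In particular, \eqref{source} holds for $Lu$.
By \eqref{ode} at $\xi=0$, we have $\alpha''+b\alpha'=\int Lu\,dx$.
Lemmas \ref{lem:four} and \ref{lem:ode} therefore give
$\int_0^T\tau^\sigma|\alpha'|\,dt\le CJ$, and so
\begin{equation}\label{mass}
|\alpha(T)|\le CJ,\qquad |\alpha(t)-\alpha(T)|\le CJ\tau(t)^{-\sigma}\quad(0\le t\le T).
\end{equation}
From now on, let
\[
v=u-\alpha(T)\Gamma,\qquad h=Lv=Lu-\alpha(T)L\Gamma.
\]
By \eqref{gamma}, \eqref{ineq} and \eqref{mass}, this $h$ satisfies \eqref{source}, and
\begin{equation}\label{v}
\|(v,v_t)(0)\|_X\le CJ,\qquad |\hat v(t,0)|\le CJ\tau^{-\sigma}.
\end{equation}

\subsection{Low frequency estimate}

\begin{lemma}\label{lem:low}
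For every $\delta\in(0,1)$ and $0\le t\le T$,
\[
\|v(t)\|_{L^2}^2\le\delta\tau\|\nabla v(t)\|_{L^2}^2+C(\delta)J^2\tau^{-n/2-2\sigma}.
\]
\end{lemma}

\begin{proof}
Fix $\xi$ and put $y(t)=\hat v(t,\xi)-\hat v(t,0)$. By \eqref{ode},
\[
y''+by'=\hat h(t,\xi)-\hat h(t,0)-|\xi|^2\hat v(t,\xi).
\]
Lemma~\ref{lem:four}, \eqref{source} and \eqref{v} show that
\[
|y(0)|+|y'(0)|+\int_0^T\tau|\hat h(t,\xi)-\hat h(t,0)|\,d\mu\le CJ|\xi|^{2\sigma}.
\]
We apply Lemma~\ref{lem:ode} on $[0,t]$ with exponent $0$ and add the bound for
$\hat v(t,0)$. This gives
\[
|\hat v(t,\xi)|\le CJ\big(\tau^{-\sigma}+|\xi|^{2\sigma}\big)
+C|\xi|^2\int_0^t|\hat v(r,\xi)|\,\frac{dr}{b(r)}.
\]
Suppose that $\tau(t)|\xi|^2\le1/\delta$. Then
$|\xi|^{2\sigma}\le(\delta\tau)^{-\sigma}$ on all of $[0,t]$, and
$|\xi|^2\int_0^tdr/b\le1/\delta$. Since $\sigma<1/2$, we also have
$\int_0^t\tau^{-\sigma}dr/b\le2\tau(t)^{1-\sigma}$. Gronwall's inequality now yields
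\[
|\hat v(t,\xi)|\le C(\delta)J\Big(\tau(t)^{-\sigma}
+e^{C/\delta}|\xi|^2\int_0^t\tau^{-\sigma}\,\frac{dr}{b}\Big)
\le C(\delta)J\tau(t)^{-\sigma}.
\]
The ball $\tau|\xi|^2\le1/\delta$ has volume $C(\delta)\tau^{-n/2}$, and outside it
$|\hat v|^2\le\delta\tau|\xi|^2|\hat v|^2$. Plancherel's theorem completes the proof.
\end{proof}

\subsection{Energy estimate}

\begin{lemma}\label{lem:en}
The function $v$ satisfies
\[
\sup_{0\le t\le T}\tau^{2\lambda}\|v(t)\|_{1,t}^2
+\int_0^T\tau^{2\lambda}[v]_t^2\,d\mu\le CJ^2.
\]
\end{lemma}

\begin{proof}
We multiply $Lv=h$ by $2\tau v$ and by $2\tau Dv$. Since $v_t/b=\kappa Dv$ and
$\tau v_t^2=\kappa(Dv)^2$, the results are
\begin{align*}
2\tau vh+2\tau\dv(v\nabla v)
&=D\big(v^2+2\kappa vDv\big)+2\tau|\nabla v|^2-2\kappa(Dv)^2+\frac{2b'}{b^2}\,vDv,\\
2\tau(Dv)h+2\tau\dv\big((Dv)\nabla v\big)
&=D\big(\tau|\nabla v|^2+\kappa(Dv)^2\big)-\tau|\nabla v|^2+(2-\kappa)(Dv)^2.
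\end{align*}
Put $K=m+1$, $z=Kv+Dv$ and
\[
\mathcal E=Kv^2+\tau|\nabla v|^2+\kappa(z^2-K^2v^2),\qquad
Q=v^2+\tau|\nabla v|^2+(Dv)^2.
\]
Adding $K$ times the first line to the second, we obtain
\begin{equation}\label{id}
D\mathcal E+(2K-1)\tau|\nabla v|^2+2(Dv)^2=2\tau\dv(z\nabla v)+2\tau zh+\mathcal R,
\end{equation}
where $\mathcal R=(2K+1)\kappa(Dv)^2-2Kb'b^{-2}vDv$. Note that
$|\mathcal R|\le C\omega Q$ and $z^2\le CQ$.

For a small $\delta\in(0,1)$, to be fixed below, we use the weight
\[
W=\tau^{n/2+2\lambda}\rho^m,\qquad \rho=1+\frac{\delta^2|x|^2}{\tau}.
\]
It satisfies
\begin{equation}\label{equiv}
\delta^{2m}\tau^{2\lambda}\|f\|_{0,t}^2\le\int Wf^2\,dx\le\tau^{2\lambda}\|f\|_{0,t}^2.
\end{equation}
Until $\delta$ is fixed, constants written as $C$ do not depend on it.
Let $a=m/2-n/4-\lambda$, so that $0<2a<m$. Since $D\rho=1-\rho$, we have
$DW=(m/\rho-2a)W$, and
\begin{equation}\label{W}
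|DW|\le mW,\qquad DW\le-aW+C\tau^{n/2+2\lambda},\qquad
\sqrt\tau\,|\nabla W|\le m\delta W.
\end{equation}
For the second bound, distinguish $\rho\ge m/a$ and $\rho<m/a$. For the third, use
$2\delta|x|/\sqrt\tau\le\rho$.

Let $E(t)=\int W\mathcal E\,dx$. Multiplying \eqref{id} by $W$ and integrating by parts
gives
\begin{equation}\label{intid}
\begin{split}
&DE+\int W\big((2K-1)\tau|\nabla v|^2+2(Dv)^2\big)\,dx\\
&\qquad=\int\big((DW)\mathcal E-2\tau z\nabla v\cdot\nabla W+2W\tau zh+W\mathcal R\big)\,dx.
\end{split}
\end{equation}
To justify this for $v\in X_T$, approximate $(v,v_t)(0)$ in $X$ and $h$ in
$C([0,T];H^{0,m})$ by smooth functions with compact support in $x$. The corresponding
solutions of the linear equation are smooth and compactly supported in $x$, and they
converge to $(v,v_t)$ in $C([0,T];X)$ by \eqref{loc}. The time-integrated form of
\eqref{intid} passes to the limit. Its integrands are continuous in $t$, so $E\in C^1$
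and \eqref{intid} holds.

By \eqref{W}, the terms on the right satisfy
\begin{align*}
(DW)\mathcal E&\le-aKWv^2+C\tau^{n/2+2\lambda}v^2+mW\tau|\nabla v|^2+C\omega WQ,\\
2\tau|z\nabla v\cdot\nabla W|+2W\tau|zh|&\le C\delta WQ+\delta^{-1}W(\tau h)^2.
\end{align*}
Put $a_0=\min\{a,1\}$. As $2K-1-m\ge1$, it follows that
\[
DE+a_0\int WQ\,dx\le C(\delta+\omega)\int WQ\,dx
+C\tau^{n/2+2\lambda}\|v\|_{L^2}^2+\delta^{-1}\tau^{2\lambda}\|\tau h\|_{0,t}^2.
\]
By Lemma~\ref{lem:low} and $W\ge\tau^{n/2+2\lambda}$, the middle term on the right is at
most
\[
C\delta\int WQ\,dx+C(\delta)J^2\tau^{-2\theta}.
\]
Since $\omega\to0$, we can fix $\delta$ small and $t_0$ large so that, for $t\ge t_0$,
the total coefficient of $\int WQ\,dx$ on the right is at most $a_0/2$, and
$\kappa K^2\le m$. Then, for $t_0\le t\le T$,
\[
DE+\frac{a_0}{2}\int WQ\,dx\le CJ^2\tau^{-2\theta}+C\tau^{2\lambda}\|\tau h\|_{0,t}^2,
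\qquad \mathcal E\ge v^2+\tau|\nabla v|^2.
\]
For $t\le\min\{t_0,T\}$, we have $[v]_t\le CJ$ by \eqref{gamma}, \eqref{short} and
\eqref{mass}. This proves the lemma if $T\le t_0$. Otherwise it gives $E(t_0)\le CJ^2$,
and we integrate the differential inequality from $t_0$ with respect to $d\mu$. The
right side contributes at most $CJ^2$ by \eqref{source}, and \eqref{equiv} gives the
assertion.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

By \eqref{mass} and Lemma~\ref{lem:en}, the left side of \eqref{apriori} is at most $CJ$.
To bound $J$, split the integral defining it at $\min\{t_1,T\}$. On the first part use
\eqref{short}. On the second use $[u]_t\le[v]_t+CJ$ and Lemma~\ref{lem:en}. We find
\[
J^2\le C(t_1)I^2+C\tau(t_1)^{-2\theta}J^2,
\]
where the last constant is independent of $t_1$. For $t_1$ large, this gives $J\le CI$.
\qed

\subsection{Proof of Theorem \ref{thm}: the asymptotic profile}

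We may assume that $0<\lambda<\Lambda$, since decreasing $\lambda$ weakens \eqref{asym}.
The global solution satisfies \eqref{ineq} for all $t$. Hence Proposition~\ref{prop}
applies for every $T$, with $I=\varepsilon\|(u_0,u_1)\|_X$ and no further restriction on
$\varepsilon$. By \eqref{apriori} and Lemma~\ref{lem:four},
$|\alpha(t)-\alpha(T)|\le CI\tau(t)^{-\lambda}$ for $t\le T$, so $\alpha^*$ exists and
$|\alpha^*|\le CI$. Letting $T\to\infty$ in \eqref{apriori}, we obtain
\[
\tau^{n/4}\|u(t)-\alpha^*\Gamma(t)\|_{L^2}
\le\|u(t)-\alpha^*\Gamma(t)\|_{1,t}\le CI\tau^{-\lambda}.
\]
For $t\ge1$ we have $B(t)\sim\tau$, and therefore
\[
\|\Gamma(t)-\mathcal G(B(t))\|_{L^2}
\le\int_{B(t)}^{B(t)+1}\|\Delta\mathcal G(r)\|_{L^2}\,dr\le C\tau^{-n/4-1}.
\]
These two estimates imply \eqref{asym}. \qed

\section{Estimates of the perturbation terms}\label{sec:pert}

\begin{proof}[Proof of Lemma \ref{lem:pert}]
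We have $Lu=c\cdot\nabla u+du+N$, and \eqref{coef} gives
\[
\|\tau(c\cdot\nabla u+du)\|_{0,t}\le C\tau^{-\Lambda}\|u\|_{1,t}.
\]
It remains to treat $N$ under the condition $\|u\|_{1,t}\le1$.

If $n\ge2$, put $\phi=\tau^{n/2}u(t,\sqrt\tau\,\cdot)$. By \eqref{sob},
\[
\|\tau N(u)\|_{0,t}\le C\tau^{1-n(p-1)/2}\big\||\phi|^p\big\|_{H^{0,m}}
\le C\tau^{-\lambda_1}\|u\|_{1,t}^p\le C\tau^{-\Lambda}[u]_t.
\]

If $n=1$, then $\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|u_x\|_{L^2}\le\tau^{-1}$.
Using $\tau u_t=b^{-1}Du$, we get the pointwise bounds
\[
\tau|N_i|\le C\begin{cases}
\tau^{-(p_{i1}-3)/2}\,|u|,&(p_{i2},p_{i3})=(0,0),\\
\tau^{-(p_{i1}-1)/2}\,\sqrt\tau\,|u_x|,&(p_{i2},p_{i3})=(1,0),\\
\tau^{-p_{i1}/2}\,b^{-1}|Du|,&(p_{i2},p_{i3})=(0,1).
\end{cases}
\]
In the first two lines the leading factor is $\tau^{-\ell_i}$. In the third, if
$\beta>-1$, then $b^{-1}\sim\tau^{\beta/(1+\beta)}$, so that
$\tau^{-p_{i1}/2}b^{-1}\sim\tau^{-\ell_i}$. If $\beta=-1$, then $b^{-1}$ is bounded and
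$p_{i1}/2>1/2\ge\Lambda$. In every case
$\|\tau N_i\|_{0,t}\le C\tau^{-\Lambda}[u]_t$, and summing over $i$ finishes the proof.
\end{proof}

\end{document}
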